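\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\clen}{\mathrm{clen}}
\newcommand{\xlen}{\mathrm{xlen}}
\newcommand{\vlen}{\mathrm{vlen}}
\newcommand{\erate}{\mathcal{E}}
\newcommand{\rrate}{\mathcal{R}}
\newcommand{\capa}{\mathbf{cap}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}

\newtheorem{complemma}{Compression Lemma}[section]
\newtheorem{coretheorem}[complemma]{Core Theorem}
\newtheorem{lowercor}[complemma]{Poisson Lower Bound Corollary}
\newtheorem{lifecor}[complemma]{Lifetime Corollary}
\newtheorem{rottheorem}[complemma]{Rotating Repairer Theorem}
\newtheorem{uppercor}[complemma]{Poisson Upper Bound Corollary}
\newtheorem{captheorem}[complemma]{Capacity Theorem}

\begin{document}

\title{A short proof of the capacity bounds\\ for distributed storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
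A distributed storage system keeps source data on $N$ nodes of $\clen$ bits each. Random node failures erase bits at a rate $\erate$, and a repairer reads bits at a rate $\rrate$ to make up for the loss. Luby proved that the amount of source data that can be kept for a long time approaches
\begin{equation}
\label{luby eq}
\left(1-\frac{\erate}{2\rrate}\right)\cdot N\cdot\clen
\end{equation}
as $N$ and $\rrate$ grow.

We give a short, self-contained proof of both directions. The lower bound on the read rate takes one counting argument and one exponential supermartingale. The matching repairer keeps coded objects on disjoint sets of nodes and repairs them in turn, and its analysis is one application of Hoeffding's inequality.

The proof recovers Luby's explicit bounds for Poisson failures. It also shows that, for every fixed $\rho=\rrate/\erate$, the capacity is asymptotically $\rho\ln(1+1/\rho)\cdot N\cdot\clen$. Equation~\eqref{luby eq} is the first-order expansion of this formula.
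\end{abstract}

\begin{IEEEkeywords}
distributed storage, capacity, erasure codes, lazy repair, Poisson failures.
\end{IEEEkeywords}

\section{Overview}

\IEEEPARstart{A}{ }storage system built from many nodes must expect some of them to fail and lose what they hold. Practical systems cut the source data into objects, protect each object with an erasure code, and run a \emph{repairer} that reads surviving fragments in order to rebuild lost ones. The more spare storage there is, the longer repair can be put off, and the less the repairer has to read.

Luby~\cite{Luby} determined this trade-off. Equation~\eqref{luby eq} combines two of his theorems about Poisson failures: a lower bound on the read rate of every repairer, and a nearly matching upper bound for his \emph{advanced liquid repairer}. We reprove both bounds. Two informal pictures guide the proofs.

For the lower bound, think of the repairer as rescuing the present contents of the nodes. Each node fails at rate $\lambda=\erate/(N\cdot\clen)$, so the amount $U$ of content that is neither read nor erased obeys $U'=-\lambda U-\rrate$. It reaches zero at time $T=\lambda^{-1}\ln(1+1/\rho)$, where $\rho=\rrate/\erate$. By then only $\rrate T$ bits have been rescued, and the source data must fit in them. This is a fraction
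\[
\capa(\rho)=\rho\ln(1+1/\rho)
\]
of the raw storage. Sections~\ref{emulate sec}--\ref{main sec} make the argument rigorous.

For the upper bound, give each object its own nodes and repair the objects cyclically, one cycle taking time $u/\lambda$. An object that needs $k$ nodes just before its repair needs about $ke^{u}$ just after. The objects are at different points of the cycle, so the system pays only for the average, $k(e^u-1)/u$ nodes per object. Section~\ref{rotating sec} shows that this attains $\capa(\rho)$.

\section{Distributed storage model}

The model is that of~\cite{Luby}.

\subsection{Architecture}

There are $N$ nodes, each holding $\clen\ge N$ bits, and a repairer with $\vlen$ bits of memory that never fails. The \emph{state} consists of the memory and the contents of all nodes. The source data $X$ is uniform on $\{0,1\}^{\xlen}$, where
\[
\xlen=(1-\beta)\cdot N\cdot\clen
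\]
and $\beta\in(0,1)$ is the \emph{storage overhead}. A storer sets the initial state to an arbitrary function of $X$. Let
\[
F=\left\lceil\frac{N\cdot\clen-\xlen+\vlen+1}{\clen}\right\rceil,
\qquad \beta'=\frac FN .
\]
Thus $F$ measures the spare storage in nodes, and $\beta'\to\beta$ as $N\to\infty$ if $\vlen=o(N\cdot\clen)$.

\subsection{Failures}

Each node fails at the points of its own Poisson process of rate $\lambda$. These processes are independent of each other and of $X$. A failure resets the node to zeroes and is reported to the repairer at once. The erasure rate is $\erate=\lambda\cdot N\cdot\clen$. For a read rate $\rrate$ we always write $\rho=\rrate/\erate$.

\subsection{Repairer and recoverer}

The repairer reads from nodes, computes, and writes to nodes, finitely often in any bounded time. Its actions are determined by the time, its memory, and the failures so far. Only bits read from nodes are charged.

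The lower bounds allow \emph{local computation}: a node may answer a read with any function of its contents and of what the repairer knows. As in the emulation in~\cite{Luby}, the end of an answer must be recognizable, so its length is fixed by the request or the answer is self-delimiting. Randomized repairers are covered by fixing their coins.

A \emph{recoverer} is a function of the state. The source data is \emph{recoverable} at time $t$ if the recoverer maps the state at time $t$ to $X$.

\subsection{Standard facts}

We use three outside results.

\emph{Compensation formula}~\cite[Ch.~II]{Bremaud}. Let $g$ be a bounded left-continuous process such that $g(t)$ is determined by the failures before time $t$. Then, for each node, the sum of $g(t)$ over its failure times $t\in(0,T]$ has the same expectation as $\lambda\int_0^T g(t)\,dt$.

\emph{Hoeffding's inequality}~\cite{Hoeffding}. If $S$ is a sum of at most $n$ independent $\{0,1\}$ variables and $y\ge0$, then $\Prob[S\le \Exp S-y]\le e^{-2y^2/n}$.

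\emph{Reed--Solomon codes}~\cite{RS}. For $k\le N$, a \emph{stripe} of $k$ symbols of $\lceil\log_2N\rceil$ bits can be encoded into $N$ such symbols, any $k$ of which determine the stripe.

\section{Emulating repairers in windows}
\label{emulate sec}

Fix a repairer, a recoverer, a \emph{window} $[t_0,t_0+T]$, and a time $t_1\ge t_0+T$. In this section and the next, time is measured from $t_0$, so the window is $[0,T]$. We condition on the failures up to and including time $0$, and take the state at time $0$ before the repairer acts at that instant.

Let $\tau_j>0$ be the next failure time of node $j$, and let $r_j(t)$ be the number of bits read from node $j$ during $[0,\min\{t,\tau_j\})$. Define
\begin{gather*}
w_j(t)=\max\left\{0,\,1-\frac{r_j(t)}{\clen}\right\},\\
W(t)=\sum_{j}w_j(t),\qquad L(t)=\sum_{j:\,\tau_j\le t}w_j(t).
\end{gather*}
Think of $w_j$ as the unread fraction of node $j$, frozen when the node fails. Then $L$ is the amount of data, in nodes, that was erased unread.

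\begin{complemma}
\label{compression lemma}
For every fixed failure sequence, the probability over $X$ that $L(T)\ge F+2$ and $X$ is recoverable at time $t_1$ is at most $2^{-\clen}$.
\end{complemma}

\begin{proof}
Let $J$ be the set of nodes with $\tau_j\le T$ and $w_j(T)>0$. Form a string from
\begin{itemize}
\item the set $J$, in $N$ bits;
\item the memory and the nodes outside $J$ at time $0$;
\item the bits read from nodes $j\in J$ during $[0,\tau_j)$, in chronological order.
\end{itemize}
From this string we can replay the repairer. Until a node of $J$ fails, we skip writes to it and take its answers from the last part of the string. Once it fails, its contents are known. All of $J$ has failed by time $T$, so the string determines the state at time $t_1$. Distinct values of $X$ that are recoverable at $t_1$ therefore have distinct strings.

A node $j\in J$ contributes $(1-w_j(T))\cdot\clen$ bits in place of $\clen$, so the length of the string is
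\[
N+\vlen+(N-L(T))\cdot\clen .
\]
If $L(T)\ge F+2$, this is less than $\xlen-\clen$, by the definition of $F$ and $N\le\clen$. There are fewer than $2^{\xlen-\clen}$ such strings.
\end{proof}

\section{Core lower bound}
\label{core sec}

It remains to show that slow reading makes $L(T)$ large. Let $r(t)$ be the total number of bits read during $[0,t)$, and let $a(t)=e^{-\lambda(T-t)}$. Call the window \emph{slow} for the rate $\rrate$ if
\[
\int_0^T a(t)\,r(t)\,dt\le\int_0^T a(t)\,\rrate t\,dt .
\]
In particular, it is slow if $r(t)\le\rrate t$ for all $t\le T$.

\begin{coretheorem}
\label{core theorem}
Let $0<\epsilon<1$, and suppose that
\begin{equation}
\label{core eq}
(1+\rho)(1-e^{-\lambda T})-\rho\lambda T\ge(1+\epsilon)\beta' .
\end{equation}
Then the probability that the window is slow and $X$ is recoverable at time $t_1$ is at most
\begin{equation}
\label{delta eq}
\delta=(1+\epsilon)^2e^{-\epsilon^2F/4}+2^{-\clen}.
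\end{equation}
\end{coretheorem}

\begin{proof}
Fix the value of $X$. Let $\theta=\ln(1+\epsilon)$ and $\kappa=1-e^{-\theta}=\epsilon/(1+\epsilon)$, so that $\kappa\le\theta$. Define
\[
Z(t)=\exp\left(\kappa\lambda\int_0^t a(s)W(s)\,ds-\theta a(t)L(t)\right).
\]
Let $g_j(t)=\kappa\,a(t)\,w_j(t)\,Z(t^-)$ for $t\le\tau_j$, and $g_j(t)=0$ for $t>\tau_j$. Each $g_j$ is bounded, left-continuous, and determined by earlier failures.

Between the times $\tau_j$, $L$ is constant. Since $a'=\lambda a$,
\[
Z'=\lambda a(\kappa W-\theta L)Z\le\lambda\kappa a(W-L)Z=\lambda\sum_j g_j .
\]
At time $\tau_j$, $Z$ is multiplied by $e^{-\theta aw_j}$. By convexity this is at most $1-\kappa aw_j$, because $0\le aw_j\le1$. So $Z$ drops by at least $g_j(\tau_j)$. Hence
\[
Z(T)\le1+\sum_j\lambda\int_0^Tg_j(t)\,dt-\sum_{j:\,\tau_j\le T}g_j(\tau_j),
\]
and the compensation formula gives $\Exp Z(T)\le1$.

We always have $W(t)\ge N-r(t)/\clen$. In a slow window, therefore,
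\[
\lambda\int_0^T a(t)W(t)\,dt\ge N\lambda\int_0^T a(t)(1-\rho\lambda t)\,dt .
\]
The right side is $N$ times the left side of~\eqref{core eq}, so it is at least $(1+\epsilon)F$. If also $L(T)<F+2$, then $Z(T)\ge e^{\epsilon F}(1+\epsilon)^{-F-2}$. By Markov's inequality, the probability of a slow window with $L(T)<F+2$ is at most
\[
(1+\epsilon)^{F+2}e^{-\epsilon F}\le(1+\epsilon)^2e^{-\epsilon^2F/4},
\]
where we used $\epsilon-\ln(1+\epsilon)\ge\epsilon^2/4$. Average over $X$, and apply Compression Lemma~\ref{compression lemma} to the case $L(T)\ge F+2$.
\end{proof}

\section{Main lower bounds}
\label{main sec}

\subsection{Poisson failures lower bound}

\begin{lowercor}
\label{lower cor}
Let $\beta'<1/2$, $0<\epsilon<1$, and $\ell=-\ln(1-2\beta')$, and define $\delta$ by~\eqref{delta eq}. For any repairer and recoverer, any $t_0$, and any $t_1\ge t_0+\ell/\lambda$, one of the following holds with probability at least $1-\delta$.
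\begin{enumerate}
\item For some $t\in(t_0,t_0+\ell/\lambda]$, the average read rate between $t_0$ and $t$ exceeds
\[
(1-\epsilon)\cdot\frac{1-\beta'}{\ell}\cdot\erate .
\]
\item The source data is unrecoverable at time $t_1$.
\end{enumerate}
\end{lowercor}

\begin{proof}
Take $T=\ell/\lambda$ and $\rho=(1-\epsilon)(1-\beta')/\ell$. The left side of~\eqref{core eq} is $2\beta'-\rho(\ell-2\beta')$. The inequality
\[
\ell\le\sinh\ell=\frac{2\beta'(1-\beta')}{1-2\beta'}
\]
rearranges to $(1-\beta')(\ell-2\beta')/\ell\le\beta'$, so~\eqref{core eq} holds. If the first statement is false, the window is slow. Apply Core Theorem~\ref{core theorem}.
\end{proof}

This implies the Poisson Failures Lower Bound Theorem of~\cite{Luby}, with $\epsilon$ equal to the parameter $\epsilon_c$ there. In that theorem the rate is divided by two further factors greater than one, and the time allowed is at least $2\ell/\lambda$. Its error probability is at least $F(2Fe^{\epsilon-\epsilon^2F/4}+2^{-\clen})$, which exceeds $\delta$.

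\subsection{Lifetime lower bound}

Averaging over the position of the window bounds the long-run read rate.

\begin{lifecor}
\label{life cor}
Under the hypotheses of Core Theorem~\ref{core theorem}, let $H>T$ and $0<\eta<1$. The probability that at most $(1-\eta)\rrate(H-T)$ bits are read during $[0,H]$ and $X$ is recoverable at time $H$ is at most $\delta/\eta$.
\end{lifecor}

\begin{proof}
Suppose that $B$ bits are read during $[0,H]$. For $t\le T$, the number read during $[t_0,t_0+t)$ has integral at most $Bt$ over $t_0\in[0,H-T]$. Multiply by $a(t)$ and integrate over $t$. This shows that the $t_0$ whose windows are not slow have measure at most $B/\rrate$.

So, on the event in question, a window with independent uniform $t_0\in[0,H-T]$ is slow with probability at least $\eta$. Apply Core Theorem~\ref{core theorem} with $t_1=H$ and average over $t_0$.
\end{proof}

\section{Rotating repairer}
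\label{rotating sec}

\subsection{Rotating repairer with Poisson failures}

The repairer below reads unmodified symbols, one at a time and evenly spaced, and uses $O(N\log N)$ bits of memory. As in~\cite{Luby}, we assume that bit lengths divide evenly into objects, fragments and symbols. All node counts are rounded explicitly.

\begin{rottheorem}
\label{rotating theorem}
Let $u=(1-\beta)/\rho$, let $q$ be a positive integer, and suppose that
\begin{equation}
\label{gamma eq}
0<\gamma\le\frac{u}{e^u-1}-\frac{3u}{2q}-(1-\beta).
\end{equation}
Then a repairer with peak read rate $\rrate$ keeps the source data recoverable through the first $M$ failures, except with probability at most
\begin{equation}
\label{rotating eq}
2M\exp\left(8\gamma-2e^{-u/2}\gamma^2N/q\right).
\end{equation}
\end{rottheorem}

\begin{proof}
We may assume $\gamma N\ge2q$, since otherwise~\eqref{rotating eq} exceeds one.

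\emph{Parameters.} Let $k=\lceil(1-\beta)N/q\rceil$. For $j=1,\ldots,q+1$, define the \emph{quota}
\[
n_j=\lfloor Ae^{ju/q}\rfloor,\quad\text{where}\quad A=N\Big/\sum_{i=2}^{q+1}e^{iu/q}.
\]
The quotas are nondecreasing in $j$, and $n_2+\cdots+n_{q+1}\le N$. By convexity, the sum defining $A$ lies between $qe^{(q+3)u/(2q)}$ and $\int_{3/2}^{q+3/2}e^{su/q}\,ds$. The first bound gives
\begin{equation}
\label{largest eq}
n_{q+1}\le e^{u/2}N/q .
\end{equation}
The second, together with~\eqref{gamma eq}, gives
\[
A\ge\frac Nq\cdot\frac{u\,e^{-3u/(2q)}}{e^u-1}\ge\frac Nq(1-\beta+\gamma).
\]
Hence, for every $j$,
\begin{equation}
\label{margin eq}
(n_j-1)e^{-ju/q}>A-2>k-1+(\gamma N/q-2).
\end{equation}
In particular $n_j>k$.

\emph{The repairer.} Split the source data into $q$ equal objects. Encode each, stripe by stripe, into $N$ fragments, any $k$ of which determine it. A fragment has $\xlen/(qk)\le\clen$ bits. Each node is either free or \emph{owned} by one object, and an owned node $i$ is used for fragment $i$ of its owner. A node that fails becomes free. The table of owners is kept in memory.

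Divide time into rounds of length $h=\xlen/(q\rrate)$, so that $\lambda h=u/q$. The objects are repaired cyclically, one per round. An object has \emph{rank} $j\in\{1,\ldots,q\}$ if its turn comes in $j-1$ rounds. The storer places the object of rank $j$ on exactly $n_j$ nodes. Each round has three steps, of which the first two are instantaneous.
\begin{enumerate}
\item For each $j$, if the object of rank $j$ owns more than $n_j$ nodes, it frees the excess.
\item The object of rank $1$ takes free nodes until it owns $n_{q+1}$. This is possible because the other objects own at most $n_2+\cdots+n_q$.
\item For each stripe of that object, the repairer reads $k$ symbols from distinct surviving old nodes, decodes, and writes the proper symbol to each surviving new node.
\end{enumerate}
Step~3 reads $\xlen/q$ bits. Spread evenly over the round, this is a rate of $\rrate$.

\emph{Cohorts.} The nodes that an object owns initially, or just after it performs Step~2, form a \emph{cohort}. Members leave when they fail or are freed. The cohort expires at the end of the round in which it serves as the old nodes in Step~3. Suppose that every cohort keeps at least $k$ members until it expires. By induction on the rounds, Step~3 always succeeds and every object always has $k$ complete fragments.

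When a cohort has $j$ rounds left, counting the current one, call it \emph{full} if it has $n_j$ members. Every cohort starts full, and it is full after any step in which it frees a node. Its quota never increases, so it can stop being full only through a failure.

Now suppose that a cohort falls below $k$ members within the first $M$ failures. It is then not full, so consider the last failure at which it stopped being full. That failure left $n_j-1$ members, for some $j$, and at most $jh$ time until expiry. The cohort has freed no node since. So fewer than $k$ of these $n_j-1$ nodes survive for time $jh$.

There are $M$ choices for this failure, and the failed node lies in at most two unexpired cohorts. Given the history through the failure, the $n_j-1$ nodes survive for time $jh$ independently, each with probability $e^{-ju/q}$. By~\eqref{largest eq}, \eqref{margin eq} and Hoeffding's inequality, the total probability is at most
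\[
2M\exp\left(-\frac{2(\gamma N/q-2)^2}{e^{u/2}N/q}\right).
\]
Expanding the square gives~\eqref{rotating eq}.
\end{proof}

\subsection{Comparison with the advanced liquid repairer}

With $\eta=\epsilon/2$, the next corollary gives the rate and the error probability stated in the Advanced Liquid Poisson Failures Theorem of~\cite{Luby}. Its hypotheses $\beta N\ge1$ and $\eta<\beta$ are implicit in the construction there. It is only a choice of parameters, and Section~\ref{capacity sec} does not depend on it.

\begin{uppercor}
\label{upper cor}
Let $\beta N\ge1$, $0<\eta<\beta$, and $D=\eta^2\beta N/(1+2\beta)$. For any $M$, a repairer with peak read rate at most
\[
\rrate=\frac{1-\beta}{1-\eta}\left(1+\frac1{2(\beta-\eta)}\right)\erate
\]
keeps the source data recoverable through $M$ failures with probability at least $1-M^2e^{-(1-\eta)D}$.
\end{uppercor}

\begin{proof}
Here $u=(1-\eta)s$, where
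\[
s=\frac{2(\beta-\eta)}{1+2(\beta-\eta)}\le\frac{2\beta}{1+2\beta}.
\]
Take $q=\lceil3/(2\beta)\rceil$. Since $u/(e^u-1)\ge1-u/2$, the right side of~\eqref{gamma eq} is at least
\[
\beta-(\tfrac12+\beta)u=\eta\left(1-(\tfrac12-\beta)s\right)\ge\tfrac78\eta,
\]
using $0\le s\le2\beta$ and $\beta(1-2\beta)\le1/8$. So take $\gamma=7\eta/8$. From $e^{-u/2}\ge1-s/2\ge(1+\beta)/(1+2\beta)$ and $q\le3(1+\beta)/(2\beta)$, we get $2e^{-u/2}\gamma^2N/q\ge\frac{49}{48}D$. Thus~\eqref{rotating eq} is at most $2Me^{7\eta-D}$. This proves the claim when $M\ge2$ and $D\ge7$.

The other cases are trivial. If $M\le\beta N$, a single Reed--Solomon code across all nodes survives with no repair. Otherwise $M\ge2$, and we may assume $(1-\eta)D>2\ln M$, or there is nothing to prove. As $\eta^2(1-\eta)\le4/27$, we then have $M>\beta N>13\ln M$. This forces $M>34$, and so $D>7$.
\end{proof}

\section{Distributed storage source data capacity}
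\label{capacity sec}

\begin{captheorem}
\label{capacity theorem}
Fix $\rho>0$ and $0<\beta<1$, and let $N\to\infty$ with $\vlen=o(N\cdot\clen)$. All constants below depend only on $\rho$ and $\beta$.
\begin{enumerate}
\item Suppose $1-\beta>\capa(\rho)$. There is a constant $K$ such that, for any repairer and recoverer and any $H\ge K/\lambda$, the probability that the average read rate over $[0,H]$ is at most $\rrate$ and $X$ is recoverable at time $H$ is $e^{-\Omega(N)}$.
\item Suppose $1-\beta<\capa(\rho)$. A repairer with peak read rate $\rrate$ and $O(N\log N)$ bits of memory keeps $X$ recoverable through $e^{\Omega(N)}$ failures with probability $1-e^{-\Omega(N)}$.
\end{enumerate}
\end{captheorem}

\begin{proof}
For the first part, choose $\rho_1>\rho$ and $\epsilon\in(0,1)$ with $1-\capa(\rho_1)>(1+\epsilon)\beta$. At the rate $\rho_1\erate$, with $\lambda T=\ln(1+1/\rho_1)$, the left side of~\eqref{core eq} equals $1-\capa(\rho_1)$. So~\eqref{core eq} holds for large $N$, and $\delta=e^{-\Omega(N)}$. Apply Lifetime Corollary~\ref{life cor} at this rate, with $(1-\eta)^2\rho_1=\rho$ and $K=\lambda T/\eta$.

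For the second part, let $u=(1-\beta)/\rho$. The hypothesis says $e^u-1<1/\rho$, that is, $u/(e^u-1)>1-\beta$. So~\eqref{gamma eq} holds for some constants $q$ and $\gamma$. Apply Rotating Repairer Theorem~\ref{rotating theorem} with $M=\lceil\exp(e^{-u/2}\gamma^2N/q)\rceil$. Padding to make bit lengths divide evenly changes $\beta$ and $\rho$ by $o(1)$, which the strict inequality absorbs.
\end{proof}

The capacity is therefore asymptotically $\capa(\rho)\cdot N\cdot\clen$. Since
\[
1-\frac1{2\rho}\le\capa(\rho)\le1-\frac1{2\rho}+\frac1{3\rho^2},
\]
Equation~\eqref{luby eq} follows as $\rrate/\erate$ grows. Corollaries~\ref{lower cor} and~\ref{upper cor} hold for each $N$, so they also cover the joint limits in $N$ and $\rrate$ obtained in~\cite{Luby}.

\section{Related work}

\subsection{Lower bounds}

The model and Equation~\eqref{luby eq} are due to Luby~\cite{Luby}. So is the idea of replaying the repairer from the surviving nodes and the bits read from failed ones, which is related to the cut-set bound of Dimakis et al.~\cite{Dimakis}. Compression Lemma~\ref{compression lemma} is a variant of Luby's lemma of the same name. Ours never charges a node more than its size, which bounds the jumps of $L$ however often a node is read.

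The simplification is in the probabilistic part. The proof in~\cite{Luby}, and its later version~\cite{LubyLower}, work with phases of distinct failures. They truncate the repairer and prove a tail bound for processes that are supermartingales only while positive. They then join phases of random length, couple geometric variables to account for repeated failures, and finally convert failure counts to time. The proof of Core Theorem~\ref{core theorem} replaces all of these steps. Exponential supermartingales for point processes are a standard tool~\cite{Bremaud}.

\subsection{Repairers}

Lazy repair appears in Total Recall~\cite{Recall} and in~\cite{Lazy}. Cyclic lazy repair at a fixed rate, with long codes processed as a stream, comes from liquid systems~\cite{Liquid}. A basic liquid system spreads every object over all nodes. As observed in~\cite{Luby,LubyRich}, it leaves about half of the overhead unused and so loses a factor of two.

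The advanced liquid repairer~\cite{Luby} regains this factor by precomputing helper fragments for future nodes, moving them when those nodes arrive, and rebuilding them when they are lost. Luby and Richardson~\cite{LubyRich} do so with virtual nodes and transient fragments. The rotating repairer shares their aim of using all the storage, but it moves no fragments: a replacement node simply goes to an object that is about to be repaired. We know of no earlier lower bound that is tight at a fixed $\rho$.

\section{Future work}

Our arguments concern Poisson failures, the setting of the capacity theorem. The intermediate results of~\cite{Luby} for fixed failure times are not needed here and are not reproved. One of them gives a repairer for periodic failures that works for every choice of failing nodes, whereas the rotating repairer relies on that choice being random. It would be interesting to find an equally simple repairer with the stronger property.

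\section{Conclusions}

Both directions of Luby's capacity theorem have short proofs. Data erased before it is read can be tracked by a single supermartingale, and staggered lazy repair on disjoint sets of nodes meets the resulting bound at every ratio of read rate to erasure rate.

\end{document}
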